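# Three-body widths and a missing spin partner of the charmed-strange molecular pentaquarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The observation of $T^a_{c\bar s0}(2900)$ has prompted several predictions of $nnnc\bar s$ molecules. The quark delocalization color screening model (QDCSM) gives three resonances, with widths of 25.5, 3.3 and 0.01 MeV, and two bound states. We extend this result analytically. Consider a molecule bound by $B$, with a constituent that decays in a $P$ wave with width $\Gamma_R$ and energy release $Q$. For every monotone vertex function, its leading-order three-body width lies between the sharp limits $\Gamma_R(1-\sqrt{B/Q})^3$ and $\Gamma_R(1-B/Q)^{3/2}$. We also derive a closed formula at finite range, a bound for potentials with a repulsive core, and a bound valid to all orders in $\Gamma_R$. Taken as pure molecules, the five states have total widths of at least 57, 26, 91, 21 and 16 MeV, and we estimate 68, 40, 108, 39 and 46 MeV. With heavy quark spin symmetry and the QDCSM thresholds, the $I(J^P)=\frac32(\frac52^-)$ state further implies a sixth state, with $\frac32(\frac32^-)$, at least 12 MeV below the $\Delta D_s$ threshold. The published potentials in this sector, where no state was found, are shown to be incompatible with the QDCSM Hamiltonian.

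## I. INTRODUCTION

Many hadrons found in the last two decades lie close to two-hadron thresholds. Those with charm and strangeness include $D_{s0}^*(2317)$ and $D_{s1}(2460)$ [1], $X_{0,1}(2900)$ [2] and $T^a_{c\bar s0}(2900)$ [3]. The last has the quark content $c\bar s n\bar n$ ($n=u,d$), which suggests baryonic analogues $nnnc\bar s$.

Several groups have studied such pentaquarks. Chen and Huang obtained $\Lambda_cK^*$ and $\Sigma_cK^{(*)}$ molecules from one-boson exchange [4], and An *et al.* calculated a five-quark spectrum [5]. Wang *et al.* related the $\Sigma_c^{(*)}K^*$ masses to the hidden-charm pentaquarks through contact interactions [6]. Huo and Chen calculated the two-body decays of the $\Lambda_cK^*$ and $\Sigma_cK^{(*)}$ molecules [7].

Our starting point is the study of Liu *et al.* [8], which treated all $S$-wave baryon-meson channels in the QDCSM [9]. It found $\Sigma_cK^*$ resonances with $I(J^P)=\frac12(\frac12^-)$ and $\frac12(\frac32^-)$, a $\Delta D_s^*$ resonance with $\frac32(\frac12^-)$, and a $\frac52^-$ bound state for each isospin. Each of these contains a $K^*$ or a $\Delta$, which was treated as stable.

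It is well known that a molecule inherits a width from its constituents. Braaten, Lu and Lee studied this for a contact interaction and an $S$-wave decay [10]. Hanhart, Kalashnikova and Nefediev derived zero-range line shapes for $S$- and $P$-wave decays [11]. Gal and Niskanen stressed that relative motion can strongly reduce the inherited width [12]. These calculations use particular wave functions, so they leave open how large the reduction can be.

In this work we limit that reduction for whole classes of interactions, and obtain the three-body widths missing from Refs. [7, 8]. We also use the familiar spin doublets of heavy hadrons [13] to derive an existence criterion that holds at finite hyperfine splitting and for any coupling to the open channels. It yields a state absent from Refs. [4, 6–8]. To our knowledge the bounds and the criterion are new. The five masses of Ref. [8] are inputs, and we do not establish those states independently.

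Section II defines the model. Section III treats the effective potentials, the spectrum and the widths in turn, and Sec. IV is a summary. The longer derivations are in the appendices.

## II. THE COUPLED-CHANNEL MODEL

As in Ref. [8], we use nonrelativistic kinematics and keep only $S$ waves. The Hamiltonian is

$$H=M_{\rm th}+T+V,\qquad T=\frac{k^2}{2\mu},\tag{1}$$

where $M_{\rm th}$ is the diagonal matrix of thresholds and $V$ has short range.

By heavy quark spin symmetry we mean that the charm spin enters only through $\delta_\Sigma=m_{\Sigma_c^*}-m_{\Sigma_c}$ and $\delta_D=m_{D_s^*}-m_{D_s}$ in $M_{\rm th}$. Then $T+V$ conserves the total spin $j$ of $nnn\bar s$. This assumption is needed only in Sec. III B. Table I lists the channels.

**TABLE I.** The $S$-wave channels classified by the light spin $j$.

| $j$ | $I=\frac12$ | $I=\frac32$ |
|---|---|---|
| 0 | $ND_s^{(*)},\ \Lambda_cK,\ \Sigma_c^{(*)}K^*$ | $\Sigma_c^{(*)}K^*$ |
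| 1 | $ND_s^{(*)},\ \Lambda_cK^*,\ \Sigma_c^{(*)}K,\ \Sigma_c^{(*)}K^*$ | $\Delta D_s^{(*)},\ \Sigma_c^{(*)}K,\ \Sigma_c^{(*)}K^*$ |
| 2 | $\Sigma_c^{(*)}K^*$ | $\Delta D_s^{(*)},\ \Sigma_c^{(*)}K^*$ |

A state with $J=\frac52$ has $j=2$. For $J=\frac32$, the $j=2$ combinations are, up to phases (Appendix A),

$$\sqrt{\tfrac56}\,|\Sigma_cK^*\rangle+\sqrt{\tfrac16}\,|\Sigma_c^*K^*\rangle,\qquad \sqrt{\tfrac58}\,|\Delta D_s\rangle+\sqrt{\tfrac38}\,|\Delta D_s^*\rangle.\tag{2}$$

The QDCSM thresholds of $\Delta D_s$, $\Sigma_cK^*$, $\Delta D_s^*$ and $\Sigma_c^*K^*$ are 3250, 3278, 3296 and 3303 MeV, so $\delta_\Sigma=25$ MeV and $\delta_D=46$ MeV. Reference [8] solves its equations with these values. It then quotes each mass relative to the corresponding physical threshold, namely 3200, 3347, 3344 or 3412 MeV. We use the same convention.

An unstable constituent $R$, displaced by an energy $x$ from its nominal mass, has the $P$-wave running width [11]

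$$\gamma(x)=\Gamma_R\left(1+\frac{x}{Q}\right)_+^{3/2},\tag{3}$$

where $(y)_+=\max(y,0)$. This function is nondecreasing and convex. Its parameters are given in Table II. We neglect the widths of $\Sigma_c$ and $D_s^*$.

**TABLE II.** Rounded widths and energy releases in MeV [14].

| Decay | $\Gamma_R$ | $Q$ |
|---|---|---|
| $K^*\to K\pi$ | 50 | 259 |
| $\Delta\to N\pi$ | 117 | 155 |
| $\Sigma_c^*\to\Lambda_c\pi$ | 15 | 96 |

The other constituent is a spectator of the decay, and the dispersive part of the self-energy is regarded as included in the masses and in $V$. The propagator is then given by

$$G^{-1}(E)=\hat x-V+\tfrac i2\gamma(\hat x),\qquad \hat x=E-M_{\rm th}-T.\tag{4}$$

To first order in $\Gamma_R$, a normalized state $\psi$ bound by $B<Q$ has the three-body width

$$\Gamma_3=\int d^3k\,|\psi(k)|^2\,\gamma\!\left(-B-\frac{k^2}{2\mu}\right).\tag{5}$$

In our system, different constituents and channels lead to different final states. Their contributions therefore add, weighted by the channel probabilities.

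## III. THE RESULTS AND DISCUSSIONS

### A. The effective potentials

We first examine the $\frac32(\frac32^-)$ sector with the five-quark Hamiltonian of Ref. [8], at the actual charm mass. Denote three $I=\frac32$ channels by

$$X=\Sigma_cK^*\,(J=\tfrac32),\qquad Y=\Sigma_c^*K^*\,(J=\tfrac32),\qquad Z=\Sigma_c^*K^*\,(J=\tfrac52).$$

Let $N_i$ and $V_i$ be their norms and effective potentials at cluster separation $S$ and delocalization parameter $\epsilon\ge0$.

The three channels have identical color, flavor and orbital wave functions. By Eq. (2), their $j=2$ probabilities are $\frac56$, $\frac16$ and 1, and the remainder is one common $j=1$ state. Every kernel $O$ independent of the charm spin thus satisfies $O_X=\frac15O_Y+\frac45O_Z$. This covers the norm, the kinetic energy, the screened confinement and the Goldstone-boson exchange. Hence

$$N_X=\tfrac15N_Y+\tfrac45N_Z,\qquad N_XV_X=\tfrac15N_YV_Y+\tfrac45N_ZV_Z+\Omega,\tag{6}$$

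where $\Omega$ comes only from the color-magnetic interaction of the charm quark. Appendix A evaluates $\Omega$ exactly and shows that, for all $S$ and $\epsilon$,

$$V_X\ \ge\ \min(V_Y,V_Z)-\tfrac12\delta_\Sigma-\tfrac3{16}\delta_D.\tag{7}$$

The last two terms amount to 21.1 MeV. The inequality survives if the energy is minimized over $\epsilon$ separately in each channel, since this can only lower the right-hand side.

Reference [8] reports that $V_Y$ has a minimum of $-6$ MeV and that $V_Z$ is repulsive. Equation (7) then requires $V_X>-28$ MeV, whereas the reported minimum is $-148$ MeV. These three potentials cannot all follow from the stated Hamiltonian.

The inequality does not identify the incorrect curve. We suspect $V_X$, because at complete overlap $N_X=\frac49$, which signals almost as much Pauli blocking as in the repulsive channel, where $N_Z=\frac13$. Channel $X$ entered the calculation that found no $\frac32(\frac32^-)$ resonance, so we reconsider that conclusion without using $V_X$.

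### B. The bound states and their spin partners

Suppose that Eq. (1) has heavy quark spin symmetry and a lowest $J=\frac52$ bound state of mass $M_{5/2}$. Let $P_\Sigma$ and $P_\Delta=1-P_\Sigma$ be its $\Sigma_c^*K^*$ and $\Delta D_s^*$ probabilities.

We keep its $j=2$ light wave function and recouple the charm spin to $J=\frac32$. The resulting state $\Psi$ has the same expectation value of $T+V$. Equation (2) therefore gives

$$\bar M\equiv\langle\Psi|H|\Psi\rangle=M_{5/2}-\tfrac56\,\delta_\Sigma P_\Sigma-\tfrac58\,\delta_DP_\Delta.\tag{8}$$

The variational principle alone says nothing here, because $\bar M$ lies in the continuum of lighter channels. Following Feshbach [15], we divide the $J=\frac32$ space into a part $\mathcal C$, spanned by $\Sigma_c^{(*)}K^*$ and $\Delta D_s^{(*)}$, and the remainder $\mathcal O$. The Hermitian part of the effective Hamiltonian in $\mathcal C$ is

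$$h(E)=H_{\mathcal{CC}}+V_{\mathcal{CO}}\,\frac{\mathcal P}{E-H_{\mathcal{OO}}}\,V_{\mathcal{OC}},\tag{9}$$

where $\mathcal P$ denotes the principal value. We assume that $H_{\mathcal{OO}}$ has no bound state or threshold resonance of its own, so that $h(E)$ is continuous. For $I=\frac32$, $\mathcal O$ is the single channel $\Sigma_c^*K$, which is repulsive in Ref. [8].

By Table I, $\mathcal O$ contains no $j=2$ state, so $V_{\mathcal{OC}}\Psi=0$. The lowest level $e(E)$ of $h(E)$ thus satisfies $e(E)\le\bar M$ at every energy. The continuous function $e(E)-E$ is positive for sufficiently low $E$ and nonpositive at $E=\bar M$. Consequently there is a solution

$$e(M)=M,\qquad M\le\bar M.\tag{10}$$

If $\bar M$ is below all thresholds of $\mathcal C$, this solution is a discrete level of $h(M)$. Below the thresholds of $\mathcal O$ it is a bound state. Above them, the reaction matrix relative to the background scattering is

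$$K(E)=-\pi W^\dagger[E-h(E)]^{-1}W,$$

where $W$ is $V_{\mathcal{CO}}$ applied to the scattering states of $H_{\mathcal{OO}}$. This matrix has a pole at $M$, so a resonant eigenphase reaches $90^\circ$. The only exception occurs when $W^\dagger$ annihilates the level, which is then a bound state in the continuum.

Thus **a $J=\frac32$ bound state or resonance exists at or below $\bar M$ whenever $\bar M$ lies below the thresholds of $\mathcal C$.** The strength of the coupling to the open channels does not matter.

For $I=\frac12$, the unshifted mass $M_{5/2}=3283$ MeV gives $\bar M=3262$ MeV. The $\frac12(\frac32^-)$ resonance of Ref. [8], calculated without the $\Sigma_c^*K^*$ channel, has the unshifted mass 3264 MeV. It is naturally identified with this partner.

For $I=\frac32$, the unshifted mass is $M_{5/2}=3259$ MeV. Then $\bar M$ lies between 3230 and 3238 MeV for any $P_\Sigma$, at least 12 MeV below the $\Delta D_s$ threshold. There is therefore a sixth state, whose mass in the convention of Sec. II is

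$$M\big[\tfrac32(\tfrac32^-)\big]\le3188\ \text{MeV}.\tag{11}$$

A lower limit needs one more assumption. Suppose that the $j=1$ block of $h(E)$, with thresholds raised to those of $\Sigma_c^*K^*$ and $\Delta D_s^*$, has no level below $M_{5/2}$. Then $h\ge M_{5/2}-\delta_D$, and the mass is at least 3163 MeV.

Equation (8) leaves room for symmetry breaking. At the quark level, recoupling changes each $\langle\boldsymbol\sigma_i\cdot\boldsymbol\sigma_c\rangle$ from 1 to $-\frac32$. Hence $\bar M=M_{5/2}-\frac52\langle H_c\rangle_{5/2}$ exactly, where $H_c$ is the charm hyperfine interaction. The trial energy stays below threshold if $\langle H_c\rangle_{5/2}>3.6$ MeV. Its values for separated $\Sigma_c^*K^*$ and $\Delta D_s^*$ are 8.3 and 11.5 MeV.

Like the input masses, Eq. (11) relies on the QDCSM thresholds. With the physical thresholds inserted directly, $\bar M$ lies above $\Delta D_s$ and a better trial state is needed. We may add to $\Psi$ a $j=1$ component equal to one half of its $\Delta D_s^{(*)}$ radial function. The expectation value of $h-3200$ MeV then becomes, in MeV,

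$$17+35.8P_\Sigma-(47.2-e_1/4)P_\Delta,$$

where $e_1$ is the mean kinetic plus potential energy of the added component. The state then persists if, for example, $P_\Sigma\le0.2$ and $e_1\le60$ MeV. These two quantities are not reported in Ref. [8].

### C. The resonance widths

*Monotone vertex functions.* Define the vertex function $F(k)=(B+k^2/2\mu)\psi(k)$. If $|F|$ is nonincreasing in $k$, then

$$\boxed{\ \Gamma_R\left(1-\sqrt{\frac BQ}\right)^3\ \le\ \Gamma_3\ \le\ \Gamma_R\left(1-\frac BQ\right)^{3/2}\ }\tag{12}$$

The condition holds for the ground state of any attractive superposition of Gaussian, exponential or Yukawa potentials, also with coupled channels. It holds by construction for contact interactions with a sharp, Gaussian or multipole form factor. Neither the range, the depth nor the reduced mass appears in the result.

For the wave function of the Yamaguchi potential [16], $F\propto1/(k^2+\beta^2)$, Eq. (5) has a closed form. With $\mathcal E=\beta^2/2\mu$,

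$$\Gamma_3=\Gamma_R\left(1-\frac BQ\right)^{3/2}\left(\frac{z_B+z_{\mathcal E}}{1+z_Bz_{\mathcal E}}\right)^3,\qquad z_e=\frac{\sqrt{Q-B+e}-\sqrt e}{\sqrt{Q-B}}.\tag{13}$$

This is also a lower bound whenever $(k^2+\beta^2)|F|$ is nonincreasing. The limits $\mathcal E\to\infty$ and $\mathcal E\to0$ give the two ends of Eq. (12), so neither end can be improved. These statements are proved in Appendix B.

*Potentials with a core.* Short-range repulsion can spoil the monotonicity of $F$. Consider instead any local potential that is nonnegative inside some radius, nonpositive outside it, and nowhere deeper than $V_0$. Appendix C shows that its ground state satisfies

$$\langle T\rangle\le T_{\max}=(V_0-B)\frac{\xi}{1+\xi},\qquad \xi=\sqrt{\frac{B}{V_0-B}}\left(\frac\pi2+\arcsin\sqrt{\frac B{V_0}}\right),\tag{14}$$

with equality for a square well. Since $\gamma$ is convex and nondecreasing, Jensen's inequality gives

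$$\Gamma_3\ge\gamma(-B-T_{\max}).\tag{15}$$

The height and radius of the core are arbitrary.

*Application to the pentaquarks.* We fix $\mathcal E$ from the scattering parameters of the two $\frac52^-$ states. With $\kappa=\sqrt{2\mu B}$, the Yamaguchi potential has [16]

$$a_0=\frac{2(\kappa+\beta)^2}{\kappa\beta(\kappa+2\beta)},\qquad r_0=\frac1\beta+\frac{2\beta}{(\kappa+\beta)^2}.$$

For $\Sigma_c^*K^*$, $\mathcal E=130$ MeV gives $(a_0,r_0)=(1.97,0.97)$ fm, against $(2.06,0.98)$ fm in Ref. [8]. For $\Delta D_s^*$, $\mathcal E=70$ MeV gives $(1.80,1.00)$ fm, against $(2.00,1.00)$ fm. We adopt these values for all $K^*$ and $\Delta$ channels, respectively. The results are collected in Table III.

**TABLE III.** Three-body widths of pure molecules, rounded to 1 MeV. $\Gamma_2$ is the width in Ref. [8]. The core bound uses $V_0=200$ MeV. The last row is evaluated at the upper mass limit of Eq. (11); at 3163 MeV its widths equal those of the preceding row. All energies are in MeV.

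| Channel | $I(J^P)$ | Mass | $B$ | $\Gamma_2$ | Range, Eq. (12) | Core bound, Eq. (15) | Estimate, Eq. (13) | $\Gamma_2+\Gamma_3$ |
|---|---|---|---|---|---|---|---|---|
| $\Sigma_cK^*$ | $\frac12(\frac12^-)$ | 3342 | 5 | 25.5 | 32–49 | 37 | 42 | 68 |
| $\Sigma_cK^*$ | $\frac12(\frac32^-)$ | 3333 | 14 | 3.3 | 23–46 | 30 | 37 | 40 |
| $\Delta D_s^*$ | $\frac32(\frac12^-)$ | 3343 | 1 | 0.01 | 91–116 | 93 | 108 | 108 |
| $\Sigma_c^*K^*$ | $\frac12(\frac52^-)$ | 3392 | 20 | 0 | 21–55 | 27 | 39 | 39 |
| $\Delta D_s^*$ | $\frac32(\frac52^-)$ | 3307 | 37 | 0 | 16–78 | 14 | 46 | 46 |
| $\Delta D_s$ | $\frac32(\frac32^-)$ | 3188 | 12 | – | 44–104 | 47 | 79 | – |

The $\Sigma_c^*K^*$ row includes the decays of both constituents. The estimates depend only mildly on the range. Doubling $\mathcal E$ lowers the entry at 3333 MeV from 37 to 34 MeV, and that at 3307 MeV from 46 to 39 MeV.

For a mixed state, each entry is multiplied by the probability of its channel. This matters most for the state at 3307 MeV and its partner. The $\Sigma_c^*K^*$ component of the former has $B=105$ MeV, so its estimate becomes $(46P_\Delta+10P_\Sigma)$ MeV.

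Equation (12) also applies beyond the QDCSM, for instance to the bound states of the contact theory of Ref. [6]. Any pure $K^*$ molecule with a monotone vertex function and $B\le20$ MeV is more than 18 MeV wide. A width of 3.3 MeV would require $B\ge92$ MeV.

*All orders in the constituent width.* First-order perturbation theory is questionable for a $\Delta$ bound by only 1 MeV. The quark-model interaction is also nonlocal, and its wave functions are not published. We therefore give a bound that needs neither perturbation theory nor a wave function.

Eliminate all other channels, so that $V$ in Eq. (4) is an optical potential, possibly nonlocal and energy dependent. Assume only the operator inequalities $\operatorname{Im}V\le0$ and $\operatorname{Re}V\ge-V_0$, with $V_0<Q$. Put $\nu=\gamma'(-V_0)$. A convex function lies above its tangent, so

$$2\operatorname{Im}G^{-1}\ge\gamma(\hat x)\ge\gamma(-V_0)+\nu(\hat x+V_0)\ge\gamma(-V_0)+\nu\operatorname{Re}G^{-1}.\tag{16}$$

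Every normalized expectation value $\zeta$ of $G^{-1}$ thus satisfies $2\operatorname{Im}\zeta-\nu\operatorname{Re}\zeta\ge\gamma(-V_0)$. It follows that $|\zeta|\ge\gamma(-V_0)/\sqrt{4+\nu^2}$. The Cauchy–Schwarz inequality, applied to $G^{-1}$ and its adjoint, then gives

$$\|G(E)\|\le\frac2{\Gamma_{\min}},\qquad \Gamma_{\min}=\frac{\Gamma_R(1-V_0/Q)^{3/2}}{\sqrt{1+\nu^2/4}}.\tag{17}$$

For any normalized source $\phi$, the line shape $-\operatorname{Im}\langle\phi|G|\phi\rangle/\pi$ is therefore at most $2/(\pi\Gamma_{\min})$. A Lorentzian peak of area $P$ must have width $\Gamma\ge P\,\Gamma_{\min}$.

The proof also allows a real final-state potential $U$ between the spectator and the center of mass of the decay products. One replaces $\hat x$ by $\hat x-U$ and $V$ by $V-U$.

The $\Delta D_s^{(*)}$ effective potentials whose depths are quoted in Ref. [8] reach 51 and 55 MeV, which indicates the scale of $V_0$. For $V_0=60$ and 100 MeV, Eq. (17) gives $\Gamma_{\min}=51$ and 23 MeV. Even in the second case, a peak 0.01 MeV wide could carry less than $5\times10^{-4}$ of the $\Delta D_s^*$ strength. For a $K^*$ channel, $V_0=100$ and 150 MeV give 24 and 14 MeV.

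These results favor searches in $\Sigma_c^{(*)}K\pi$ and $D_s^{(*)}N\pi$. The triply charged member of the new multiplet decays to $D_s^+p\pi^+$, which can be reconstructed without a photon.

## IV. SUMMARY

We have derived sharp limits on the leading-order width that a molecule inherits from a $P$-wave constituent, together with a finite-range formula, a bound for potentials with a core, and an all-orders bound. For the three resonances and two bound states of Ref. [8], the widths 25.5, 3.3, 0.01, 0 and 0 MeV become approximately 68, 40, 108, 39 and 46 MeV. For monotone vertex functions they are at least 57, 26, 91, 21 and 16 MeV.

These numbers assume pure molecules, the running width of Eq. (3) and the spectator approximation. We have not calculated pion rescattering, or the two-body $D$-wave decays, which add to the widths at leading order.

We have also shown that three published $I=\frac32$ potentials violate an exact inequality of the QDCSM by about 120 MeV. If the $\frac32(\frac52^-)$ bound state is accepted, heavy quark spin symmetry with the QDCSM thresholds requires a sixth state. It has $I(J^P)=\frac32(\frac32^-)$ and a mass of at most 3188 MeV.

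## APPENDIX A: THE CHARM HYPERFINE KERNEL

Place the quarks $1,2,c$ in the orbital $\psi_l\propto\phi_L+\epsilon\phi_R$, and $3,\bar s$ in $\psi_r\propto\phi_R+\epsilon\phi_L$. Here $\phi_{L,R}$ are Gaussians of size $b$ separated by $S$. For normalized orbitals define

$$\tau=\langle\psi_l|\psi_r\rangle,\qquad L_n=(2\pi b^2)^{3/2}\int d^3r\,\psi_l^{4-n}\psi_r^{\,n}.$$

With $t=e^{-S^2/4b^2}$, Gaussian integration gives

$$L_0=\frac{1+\epsilon^4+4(\epsilon+\epsilon^3)t^{3/2}+6\epsilon^2t^2}{1+\epsilon^4+4(\epsilon+\epsilon^3)t+\epsilon^2(2+4t^2)}\le1.$$

Hölder's inequality gives $0\le L_1,L_2\le L_0$, and also $0\le\tau\le1$.

The only term in the Hamiltonian of Ref. [8] that contains the charm spin is

$$H_c=-(2\pi b^2)^{3/2}\sum_{i\ne c}C_i\,\boldsymbol\lambda_i\cdot\boldsymbol\lambda_c\ \boldsymbol\sigma_i\cdot\boldsymbol\sigma_c\ \delta(\mathbf r_{ic}),\tag{A1}$$

with $C_i=C_n$ for light quarks and $C_i=C_s$ for $\bar s$. In isolated hadrons it gives $\delta_\Sigma=16C_n$ and $\delta_D=\frac{64}3C_s$.

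Inside matrix elements the antisymmetrizer reduces to $1-2P_{23}$. The flavor factor of $P_{23}$ is 1 for $I=\frac32$, and its color factor is $\frac13$. Acting on the bra or the ket gives the color factors $\langle\boldsymbol\lambda_i\cdot\boldsymbol\lambda_cP_{23}\rangle=-\frac89$ for $i=1,2,3$. In a color singlet $\sum_{i\ne c}\boldsymbol\lambda_i\cdot\boldsymbol\lambda_c=-\frac{16}3$, so the factor for $\bar s$ is $+\frac89$.

Define the spin factors

$$p=\langle P_{23}\rangle,\qquad d=\langle(\boldsymbol\sigma_1+\boldsymbol\sigma_2)\cdot\boldsymbol\sigma_c\rangle,\qquad s_i=\langle\boldsymbol\sigma_i\cdot\boldsymbol\sigma_cP_{23}\rangle.$$

The norm is $N=1-\frac23p\tau^2$, and the kernel of $H_c$ is

$$\tfrac83C_nL_0d-\tfrac{16}9\Big\{C_n\big[L_0\tau^2s_1+L_1\tau(s_2+s_3)\big]-C_sL_2\tau^2s_{\bar s}\Big\}.\tag{A2}$$

A state with $J_z=\frac32$ has exactly one spin down. Let $a=(a_1,a_2,a_c,a_3,a_{\bar s})$ be the amplitudes for its position, and let $a'=P_{23}a$. The identity $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_c=2P_{ic}-1$ gives

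$$p=a\cdot a',\qquad s_i=p-2(a_i-a_c)(a_i'-a_c).$$

The values are listed in Table IV.

**TABLE IV.** The spin factors.

| | $a$ | $p$ | $d$ | $s_1$ | $s_2+s_3$ | $s_{\bar s}$ |
|---|---|---|---|---|---|---|
| $X$ | $(-1,-1,2,0,0)/\sqrt6$ | $\frac56$ | $-4$ | $-\frac{13}6$ | $-\frac73$ | $-\frac12$ |
| $Y$ | $(2,2,2,-3,-3)/\sqrt{30}$ | $\frac16$ | 2 | $\frac16$ | $\frac13$ | $-\frac32$ |
| $Z$ | $(1,1,1,1,1)/\sqrt5$ | 1 | 2 | 1 | 2 | 1 |
| $X-\frac15Y-\frac45Z$ | | 0 | $-6$ | $-3$ | $-4$ | $-1$ |

The state with $j=2$ and $J=\frac32$ is $(-1,-1,4,-1,-1)/\sqrt{20}$. Its squared overlaps with $X$ and with the $\Delta D_s$ vector $(0,0,1,0,-1)/\sqrt2$ are $\frac56$ and $\frac58$. This is Eq. (2).

We insert the last row of Table IV into Eq. (A2) and add $16C_nN_X$ for the difference of thresholds. Since $N_X=1-\frac59\tau^2$,

$$\Omega=16C_n(1-L_0)+\tfrac{16}9\Big[C_n\big(3L_0\tau^2+4L_1\tau-5\tau^2\big)-C_sL_2\tau^2\Big].\tag{A3}$$

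Now $16(1-L_0)+\frac{16}3L_0\tau^2\ge\frac{16}3\tau^2$, $L_1\ge0$ and $L_2\le1$. Therefore $\Omega\ge-\frac{16}9(2C_n+C_s)\tau^2$. Using $\tau^2/N_X\le\frac94$, we obtain

$$\frac{\Omega}{N_X}\ge-8C_n-4C_s=-\tfrac12\delta_\Sigma-\tfrac3{16}\delta_D.$$

Together with Eq. (6), this proves Eq. (7).

## APPENDIX B: THE WIDTH FOR A MONOTONE VERTEX FUNCTION

*The closed formula.* Measure momenta in units of $\sqrt{2\mu(Q-B)}$, and write $t,x,y$ for $k,\kappa,\beta$ in these units. The normalized Yamaguchi distribution is

$$\rho(t)=\frac{4xy(x+y)}{\pi(y-x)^2}\,t^2\left(\frac1{t^2+x^2}-\frac1{t^2+y^2}\right)^2.$$

Equation (5) becomes $\Gamma_3=\Gamma_R(1-B/Q)^{3/2}f$, with $f=\int_0^1\rho\,(1-t^2)^{3/2}dt$.

Put $z=\sqrt{1+x^2}-x$ and $w=\sqrt{1+y^2}-y$, which are $z_B$ and $z_{\mathcal E}$. The substitution $t=\sin\theta$ gives

$$g(x)\equiv\frac2\pi\int_0^1\frac{x^2(1-t^2)^{3/2}}{t^2+x^2}\,dt=x(1+x^2)^{3/2}-x^4-\tfrac32x^2=\frac{3-2z^2-z^4}8,$$

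and $g'(x)=z^3$. Partial fractions then yield

$$f=\frac{2xy(x+y)}{(y-x)^2}\left[\frac{z^3}{2x}+\frac{w^3}{2y}-2\,\frac{g(y)-g(x)}{y^2-x^2}\right].\tag{B1}$$

Substitute $x=(1-z^2)/2z$ and $y=(1-w^2)/2w$. With $m=zw$ and $n=z^2+w^2$,

$$f=\frac{(z+w)\big[(1-m^2)(n^2-2m^2-m^2n)-m^2(1-n+m^2)(2+n)\big]}{(n-2m)(1+m)^3}.$$

The square bracket equals $n^2-4m^2$. Hence $f=(z+w)^3/(1+zw)^3$, which is Eq. (13).

*The bounds.* Write the radial distribution of an arbitrary state as $\rho(t)q(t)$, where $q\propto(k^2+\beta^2)^2|F|^2$ and $\int\rho q\,dt=1$. Let $\gamma_t$ be the running width in Eq. (5), which is nonincreasing in $t$. Chebyshev's identity reads

$$\int\rho q\,\gamma_t\,dt-\int\rho\,\gamma_t\,dt=\frac12\iint\rho(t)\rho(t')\,[q(t)-q(t')]\,[\gamma_t-\gamma_{t'}]\,dt\,dt'.\tag{B2}$$

The right-hand side is nonnegative if $q$ is nonincreasing, so Eq. (13) is then a lower bound. For $\beta=\infty$ we have $q\propto|F|^2$ and $w=0$, which gives the lower limit in Eq. (12). The upper limit follows from $\gamma_t\le\gamma(-B)$.

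*Potentials with a monotone vertex function.* Suppose that each $-V_{ab}(r)$ is a nonnegative superposition of Gaussians, as exponential and Yukawa functions are. Its Fourier transform then belongs to the class $\mathcal M$ of nonnegative, radial, nonincreasing functions.

This class is closed under sums and products. It is also closed under convolution. Indeed, each member is a nonnegative superposition of indicator functions of centered balls, and the overlap of two balls decreases with their separation.

Let $D=\operatorname{diag}(T_a+B_a)$ at the ground-state energy, and let $\mathcal K=-D^{-1/2}VD^{-1/2}$. Then $\mathcal K$ preserves $\mathcal M$ in every channel. The ground-state property gives $\mathcal K\le1$, and positivity of the kernel then gives $\mathcal K\ge-1$. By the Perron–Frobenius theorem, the eigenvalue 1 is simple within a set of coupled channels, and its eigenvector $D^{1/2}\psi$ is positive.

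Applying $[(1+\mathcal K)/2]^N$ to a Gaussian in each channel therefore converges to a positive multiple of $D^{1/2}\psi$. Every iterate lies in $\mathcal M$, so the limit does too. It follows that $\psi$ and $F=D\psi=-V\psi$ lie in $\mathcal M$.

## APPENDIX C: THE KINETIC ENERGY FOR A POTENTIAL WITH A CORE

Let $u(r)>0$ be the normalized reduced radial wave function of the ground state. The Schrödinger equation gives

$$\big[e^{-\kappa r}(u'+\kappa u)\big]'=2\mu Vu\,e^{-\kappa r}.$$

The bracket starts at a nonnegative value, increases in the core, and then decreases to zero. It is therefore never negative. With $q^2=2\mu(V_0-B)$, the logarithmic derivative $v=u'/u$ satisfies

$$v\ge-\kappa,\qquad v'=\kappa^2+2\mu V-v^2\ge-(q^2+v^2).\tag{C1}$$

Write $v=q\cot\theta$. Then $0<\theta\le\theta_0=\frac\pi2+\arcsin\sqrt{B/V_0}$, and $\xi=-\theta_0\cot\theta_0$. With $\eta=\xi/(1+\xi)$, define

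$$\Phi(v)=\frac{1-\eta}{2q}(q^2+v^2)\,\theta+\frac{1+\eta}2\,v.$$

The function $\theta\cot\theta$ decreases on $(0,\pi)$, so

$$\frac{d\Phi}{dv}=\eta+(1-\eta)\,\theta\cot\theta\ \ge\ \eta-(1-\eta)\xi=0.$$

Equation (C1) now gives

$$(u^2\Phi)'\ \ge\ u^2\left[2v\Phi-(q^2+v^2)\frac{d\Phi}{dv}\right]=u'^2-\eta q^2u^2.\tag{C2}$$

Since $|u^2\Phi|\le\text{const}\times(u^2+|uu'|)$, the boundary terms vanish at infinity and at the origin, or at the edge of a hard core. Integration yields $\int u'^2dr\le\eta q^2$, which is Eq. (14).

For a square well, the second inequality in Eq. (C1) is saturated inside the well, and $d\Phi/dv=0$ outside it. Equality then holds in Eq. (14).
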